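\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On recovery of a planar obstacle from the backscattering cross section in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plane wave with one fixed direction is scattered by a connected sound-soft obstacle in the plane. Only the intensity of the wave reflected straight back is recorded, on an interval of frequencies. We prove that this single real function determines a generic obstacle up to translations and one reflection. The condition of genericity is explicit, and neither convexity nor smoothness is assumed. Every obstacle with an axis of symmetry parallel to the direction of the wave is also determined, and no obstacle admits a nontrivial deformation that preserves the data.
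\end{abstract}

\section{Introduction}

Let $D\subset\mathbb R^2$ be a compact connected set that has interior points and a connected complement. Such sets will be called {\it obstacles}. We identify $\mathbb R^2$ with $\mathbb C$ and write $z=x+iy=re^{i\varphi}$. Scattering of the wave $e^{ikx}$, $k>0$, by $D$ is described by the problem
\begin{gather}
\Delta u+k^2u=0\quad{\rm in}\ \ \mathbb R^2\setminus D,\qquad u|_{\partial D}=0,\label{helm}\\
u=e^{ikx}-\frac{e^{i\pi/4}e^{ikr}}{\sqrt{8\pi kr}}\big(f(k,\varphi)+O(1/r)\big),\qquad r\to\infty,\label{rad}
\end{gather}
where $u-e^{ikx}$ is outgoing. The boundary condition means that $\chi u\in H^1_0(\mathbb R^2\setminus D)$ for all $\chi\in C_0^\infty(\mathbb R^2)$. This problem is uniquely solvable without any regularity of $\partial D$ (e.g., \cite{frac}). We call
$$
f(k):=f(k,\pi)
$$
the {\it echo} of $D$. Up to a known factor, $|f(k)|^2$ is the backscattering cross section, i.e., the quantity measured by one stationary device that transmits and receives but does not register the phase.

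The inverse problem considered here is to find $D$ from $|f(k)|$. The shift of $D$ by $a\in\mathbb C$ multiplies $f$ by $e^{2ik\re a}$, and the reflection $D\to D^*=\{\overline z:z\in D\}$ does not change $f$. The question is whether these are the only ambiguities. There is no room in the count of variables: both the boundary and the data are given by one real function of one variable.

The results on backscattering by obstacles that are closest to ours use high frequencies. Majda \cite{majda} recovered smooth strictly convex obstacles from data in all directions; see \cite{lls} for a recent treatment that includes the boundary condition, and \cite{liliu} for polyhedra. Christiansen \cite{chr} proved that, for certain classes of obstacles, the amplitude for one or two pairs of directions determines the Taylor series of the boundary at a point, and therefore determines certain analytic obstacles. Ji and Liu \cite{jiliu} pointed out the lack of uniqueness theorems for data in a few directions. They showed that, in the Kirchhoff approximation, such data give a strip containing the obstacle. The problem with the modulus of the far field as data was studied in \cite{kr}. We know of no uniqueness theorem for one direction that does not impose convexity or analyticity on the obstacle, even when the phase of $f$ is known.

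We will use low frequencies. The Green function in the plane depends on $k$ through entire functions and through $\log k$. This is the basis of the low frequency expansions \cite{kv}, \cite{cd} and of the relations between the scattering matrices on different sheets \cite{ch}. We show that the logarithm in the echo can be replaced by an independent parameter $t$, so that $f(k)$ determines a function of two variables $F(k,t)$. The limit $k\to0$ with $t$ proportional to $k^{1-2n}$ then isolates the multipoles of order close to $n$.

These limits are combinations of polarization tensors of $D$. It is known that the complete set of such tensors determines the exterior conformal map \cite{kll}, and that they are expressed through the Grunsky coefficients of the map \cite{ckl}. One echo provides only a few numbers for each $n$. Its leading terms give the real parts of the coefficients of the map and leave infinitely many signs undetermined. The main point of the paper is that the next term of the asymptotics ties these signs together.

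Accordingly, the proof consists of two parts:

1. Extraction of a sequence of electrostatic quantities from $|f|$ (sections 3, 4).

2. Successive recovery of the coefficients of the conformal map from this sequence (section 5).

\noindent
The condition of genericity is discussed in section 6.

\section{Main results}

Let
\begin{equation}\label{psi}
\Psi(w)=w+b_0+\frac{b_1}{w}+\frac{b_2}{w^2}+\dots,\qquad |w|>\gamma,
\end{equation}
be the conformal map of the exterior of a disk onto $\mathbb C\setminus D$. The number $\gamma>0$ is the logarithmic capacity of $D$. The obstacle is determined by $\gamma$ and the coefficients $b_j$. Translations change only $b_0$, and the reflection replaces each $b_j$ by $\overline{b_j}$. The Grunsky coefficients $c_{nl}$ are defined by
\begin{equation}\label{grun}
\log\frac{\Psi(w)-\Psi(w')}{w-w'}=-\sum_{n,l\ge1}c_{nl}\,w^{-n}w'^{-l}.
\end{equation}
For $m\geq1$, let $S_m$ be the real symmetric $2\times2$ matrix such that
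\begin{equation}\label{Sm}
Y\cdot S_mY=2\pi\min_{a_1,\dots,a_{m-1}\in\mathbb C}\Big(\sum_{n=1}^m n\gamma^{2n}|a_n|^2+\re\sum_{n,l=1}^m nl\,c_{nl}\,a_na_l\Big)
\end{equation}
for $Y=(Y_1,Y_2)\in\mathbb R^2$, where $a_m=Y_1-iY_2$. It will be seen in Lemma \ref{stat} that $S_m$ is well defined and positive definite. It is the polarization tensor of order $m$ of the conductor $D$ after all the lower multipoles are compensated. For example,
\begin{equation}\label{S1}
S_1=2\pi\big(\gamma^2I+[b_1]\big),\qquad {\rm where}\quad [b]:=\begin{pmatrix}\re b&\im b\\ \im b&-\re b\end{pmatrix}.
\end{equation}
Entries of matrices will be indicated by superscripts. Put
$$
Z(D)=\{m\ge1:\ S_m^{12}=0\}.
$$
We call $D$ {\it non-degenerate} if $Z(D)$ is empty, i.e., if none of the matrices $S_m$ is diagonal.

\begin{theorem}\label{main}
Let $D_1,D_2$ be obstacles whose echoes satisfy $|f_1(k)|=|f_2(k)|$ on a set that has a limit point in $(0,\infty)$. Then the following holds.
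\begin{itemize}
\item If $D_1$ is non-degenerate, then $D_2$ is a translate of $D_1$ or of $D_1^*$.
\item If $D_1$ is symmetric with respect to a line parallel to the $x$-axis, then $D_2$ is a translate of $D_1$.
\item For an arbitrary $D_1$, the obstacles have the same capacity and the same set $Z$, and each coefficient $b_j$, $j\ge1$, of $D_2$ belongs to a finite set that depends only on $D_1$ and $j$. If $Z(D_1)$ has $d<\infty$ elements, then there are at most $4^d$ possibilities for $D_2$ up to translations and the reflection.
\end{itemize}
\end{theorem}

\begin{theorem}\label{gen}
Non-degenerate obstacles form a residual set among obstacles bounded by a smooth curve. If $D$ is a non-degenerate obstacle, then $e^{i\theta}D$ is non-degenerate for all but countably many $\theta$.
\end{theorem}

\noindent
{\bf Remarks.} 1) In all three items, the only assumption on $D_2$ is that it is an obstacle. It need not be smooth, generic or symmetric.

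2) The last item implies that every obstacle is rigid. If the obstacles in a one-parameter family have the same cross section and their coefficients $b_j$ depend continuously on the parameter, then they are translates of each other.

3) If $f$ is known together with its phase, then in the first two items the translation must be parallel to the $y$-axis.

4) We do not prove uniqueness for all obstacles. When $Z(D_1)$ is not empty and $D_1$ has no horizontal axis of symmetry, we obtain only the third item. We do not know whether uniqueness can fail in that case.

\section{The integral equation and its logarithmic parameter}

Fix $\rho$ so large that the obstacles under consideration lie in the disk $|z|<\rho$. The expansion of the Hankel function gives
\begin{equation}\label{split}
G_k(z):=\frac i4H_0^{(1)}(k|z|)=G^0_k(z)+t(k)J_0(k|z|),
\end{equation}
where
$$
t(k)=\frac i4-\frac1{2\pi}\Big(\log\frac{k\rho}2+C_0\Big),\qquad
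G^0_k(z)=-\frac1{2\pi}J_0(k|z|)\log\frac{|z|}\rho+E(k^2|z|^2).
$$
Here $C_0$ is Euler's constant, and $E$ is an entire function with real coefficients, $E(0)=0$.

Let $\mathcal H$ be the space of distributions from $H^{-1}(\mathbb R^2)$ supported in $D$. The duality $\langle\sigma,h\rangle$ between $\mathcal H$ and $H^1_{\rm loc}$, and all products denoted below by parentheses or by a dot, are {\it bilinear}. Put
$$
(\sigma,\sigma')=\langle\sigma',G_0^0*\sigma\rangle .
$$
This form is bounded, and it is coercive on real elements of $\mathcal H$. Indeed, let $\sigma_*$ be the uniform probability measure on a circle $|z|=\rho'<\rho$ that surrounds $D$. Its potential equals $\frac1{2\pi}\log(\rho/\rho')$ in the disk $|z|\le\rho'$. If $c=\langle\sigma,1\rangle$ and $\sigma_0=\sigma-c\sigma_*$, then
$$
(\sigma,\sigma)=\frac1{4\pi^2}\int\frac{|\widehat{\sigma_0}(\xi)|^2}{|\xi|^2}\,d\xi+\frac{c^2}{2\pi}\log\frac\rho{\rho'}\ \ge\ C^{-1}\|\sigma\|^2_{H^{-1}}.
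$$
Thus $\mathcal H$ is the complexification of a real Hilbert space with the product $(\cdot,\cdot)$.

For $h\in H^1_{\rm loc}$, let $\sigma_h\in\mathcal H$ be defined by $(\sigma_h,\sigma)=\langle\sigma,h\rangle$ for all $\sigma\in\mathcal H$. We write $e_k$ for $\sigma_h$ with $h=e^{ikx}$. Let $A_k$ and $T_k$ be the operators in $\mathcal H$ that represent the forms $\langle\sigma',G^0_k*\sigma\rangle$ and $\langle\sigma',J_0(k|\cdot|)*\sigma\rangle$. They are symmetric, real for real $k$, and entire in $k^2$. The kernels of $T_k$ and $A_k-I$ are smooth except for a singularity of the type $|z|^2\log|z|$. Hence these two operators are compact, and $A_k=I+O(k^2)$. Since $J_0(k|z|)$ is the Fourier transform of a positive measure, $T_k\geq0$ for real $k$. We choose $k_0>0$ such that $A_k$ is positive definite for $0<k<k_0$, and we put
\begin{equation}\label{F}
F(k,t)=\big((A_k+tT_k)^{-1}e_k,e_k\big).
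\end{equation}
For $0<k<k_0$, this function is holomorphic in $t\in\mathbb C\setminus(-\infty,0]$.

\begin{lemma}\label{mero}
The function $F(k,t(k))$ is meromorphic on the Riemann surface $\Lambda$ of $\log k$. For $k>0$ outside of a set without limit points in $(0,\infty)$,
\begin{equation}\label{fF}
f(k)=F(k,t(k)),\qquad |f(k)|^2=F(k,t(k))\,F(e^{i\pi}k,t(e^{i\pi}k)).
\end{equation}
\end{lemma}
\noindent
{\bf Proof.} The operator $A_k+t(k)T_k$ is holomorphic on $\Lambda$, differs from $I$ by a compact operator, and is invertible for $0<k<k_0$. By the analytic Fredholm theorem, its inverse is meromorphic.

Let the inverse exist at some $k>0$. Put $\sigma=(A_k+t(k)T_k)^{-1}e_k$ and $u=e^{ikx}-G_k*\sigma$. Then $\langle\sigma',u\rangle=0$ for all $\sigma'\in\mathcal H$. Since $\mathcal H$ is the annihilator of $C_0^\infty(\mathbb R^2\setminus D)$ in $H^{-1}(\mathbb R^2)$, this is the boundary condition in (\ref{helm}). Hence $u$ is the scattering solution. The asymptotics of $G_k$ at infinity gives $f(k)=\langle\sigma,e^{ikx}\rangle=F(k,t(k))$. The second formula holds because $\overline{e_k}=e_{-k}$ and $\overline{t(k)}=t(k)-i/2=t(e^{i\pi}k)$.
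\qed

\medskip
From now on, $f$ denotes the meromorphic function $F(k,t(k))$ on $\Lambda$.

\begin{lemma}\label{free}
Let $D_1,D_2$ be obstacles, $q\in\mathbb C$, and let $k\in(0,k_0)$ be fixed. If $f_2(e^{2\pi il}k)=qf_1(e^{2\pi il}k)$ for all $l\in\mathbb Z$, then $F_2(k,t)=qF_1(k,t)$ for all $t>0$.
\end{lemma}
\noindent
{\bf Proof.} A turn around the origin does not change $A_k$, $T_k$, $e_k$, and $t(e^{2\pi il}k)=t(k)-il$. Thus $F_2(k,t)-qF_1(k,t)$ vanishes at the points $t(k)+il$. We have $|1+t\lambda|\ge\im t/|t|$ for $\lambda\ge0$ and $\im t>0$. The spectral theorem for $A_k^{-1/2}T_kA_k^{-1/2}$ now shows that $(F_2-qF_1)/t$ is bounded in the half-plane $\im t>1$. Its zeros $t(k)+il$, $l\geq 1$, violate the Blaschke condition. Hence this function vanishes identically.
\qed

\section{Analysis of the scattering data}

Let $d_0=1$, and $d_m=2$ for $m\ge1$. Denote by $h_0=1$ and $h_m=(\re z^m,\im z^m)$ the basic harmonic polynomials, and by $e$ the first coordinate vector of $\mathbb C^{d_m}$. Define $g_m:\mathbb C^{d_m}\to\mathcal H$ by $g_mY=\sigma_{h_m\cdot Y}$. If $\sigma_h=0$ for a harmonic polynomial $h$, then $h$ vanishes in the interior of $D$, and so $h=0$. Hence the columns of $g_0,g_1,\dots$ are linearly independent.

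Let $p_m$ be obtained from $g_m$ by subtracting its orthogonal projection on the span of the columns of $g_0,\dots,g_{m-1}$. We introduce the real matrices
\begin{equation}\label{C}
C_{lm}=g_l^Tp_m\quad(l\ge m),\qquad S_m=C_{mm},\quad R_m=C_{m+1,m},\quad Q_m=C_{m+2,m},
\end{equation}
where $T$ denotes transposition with respect to the bilinear products. The matrices $S_m=p_m^Tp_m$ are positive definite. Lemma \ref{stat} will show that for $m\geq1$ they coincide with (\ref{Sm}). We also need the positive constants
$$
\alpha_m=\frac{d_m}{2^mm!},\qquad\beta_m=2^mm!,\qquad\kappa_m=\frac{\sqrt{d_m}}{2^mm!}.
$$

\begin{lemma}\label{asym}
Let $n\ge1$ and $s>0$ be fixed, and let $t=sk^{1-2n}$. Then
\begin{equation}\label{exp}
(-1)^{n-1}\,t\,F(k,t)=1-skU_n(s)-sk^2V_n(s)+O(k^3),\qquad k\to+0,
\end{equation}
where $U_n,V_n$ are the Laurent polynomials
\begin{align*}
U_n&=\alpha_n^2S_n^{11}-\frac{2i\alpha_n\beta_{n-1}}s\,(R_{n-1}S_{n-1}^{-1})^{11}+\frac{\beta_{n-1}^2}{s^2}\,(S_{n-1}^{-1})^{11},\\
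V_n&=-s\kappa_n^2\alpha_n^2|S_ne|^2+2i\alpha_nX_n+\frac{W_n}s+({\rm terms\ with}\ s^{-2},s^{-3}).
\end{align*}
The real numbers $X_n,W_n$ are given by
\begin{align}
X_n={}&\alpha_{n+1}R_n^{11}+\kappa_n^2\beta_{n-1}(S_nR_{n-1}S_{n-1}^{-1})^{11},\label{X}\\
W_n={}&2\alpha_{n+1}\beta_{n-1}(Q_{n-1}S_{n-1}^{-1})^{11}\nonumber\\
&+\kappa_n^2\beta_{n-1}^2|R_{n-1}S_{n-1}^{-1}e|^2+\frac{\alpha_n^2}{\kappa_{n-1}^2}|S_{n-1}^{-1}R_{n-1}^Te|^2\nonumber\\
&-2\alpha_n\beta_{n-2}\big(S_{n-2}^{-1}(Q_{n-2}^T-R_{n-2}^TS_{n-1}^{-1}R_{n-1}^T)\big)^{11}.\label{W}
\end{align}
Terms that contain the index $n-2$ are omitted, here and in the proof, when $n=1$.
\end{lemma}
\noindent
{\bf Proof.} Let $j_m$ be defined in the same way as $g_m$, with $h_m$ replaced by $J_0(kr)$ for $m=0$ and by $\sqrt2J_m(kr)(\cos m\varphi,\sin m\varphi)$ for $m\geq 1$. The addition theorem for $J_0$ and the Jacobi--Anger formula give
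$$
T_k=\sum_{m\geq0}j_mj_m^T,\qquad e_k=\sum_{m\geq0}j_mv_m,\qquad v_m:=i^m\sqrt{d_m}\,e.
$$
Moreover, $j_m=\kappa_mk^m(g_m+O(k^2))$ for each $m$, and $\|j_m\|\le C(Ck)^m/m!$ uniformly in $m$ for $0<k\le1$.

We separate the modes $m<n$. Put
$$
\mathcal J=(j_0,\dots,j_{n-1}),\quad v=(v_0,\dots,v_{n-1}),\quad e_+=\sum_{m\ge n}j_mv_m,
$$
$$
B=A_k+t\sum_{m\ge n}j_mj_m^T=I+sk\kappa_n^2g_ng_n^T+O(k^2).
$$
Let $\sigma=(A_k+tT_k)^{-1}e_k$ and $\lambda=t\mathcal J^T\sigma-v$. Then
\begin{equation}\label{sys}
B\sigma+\mathcal J\lambda=e_+,\qquad \mathcal J^T\sigma-\frac\lambda t=\frac vt,
\end{equation}
and
\begin{equation}\label{Fs}
F=(\sigma,\mathcal Jv+e_+)=\frac{v\cdot v}t+(\sigma,e_+)+\lambda\cdot\frac vt,\qquad v\cdot v=(-1)^{n-1}.
\end{equation}
We substitute $\sigma=(ik)^n\tau$ and $\lambda_m=(ik)^n\mu_m/(\kappa_mk^m)$. We divide the first equation in (\ref{sys}) by $(ik)^n$, and the $m$-th block of the second one by $(ik)^n\kappa_mk^m$. In that block, the coefficient of $\mu_m$ becomes $-k^{2(n-m)-1}/(s\kappa_m^2)$, and the right-hand side becomes $i^{m-n}\beta_mk^{n-1-m}e/s$. Hence $\mathbf y=(\tau,\mu)$ satisfies $\mathbf L\mathbf y=\mathbf r$, where
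$$
\mathbf L=\begin{pmatrix}I&g\\ g^T&0\end{pmatrix}+k\begin{pmatrix}s\kappa_n^2g_ng_n^T&0\\0&-\Pi/(s\kappa_{n-1}^2)\end{pmatrix}+O(k^2),
$$
$$
\mathbf r=\begin{pmatrix}\alpha_ng_ne\\ -i\beta_{n-1}e^{(n-1)}/s\end{pmatrix}+k\begin{pmatrix}i\alpha_{n+1}g_{n+1}e\\ -\beta_{n-2}e^{(n-2)}/s\end{pmatrix}+O(k^2).
$$
Here $g=(g_0,\dots,g_{n-1})$, $\Pi$ is the projection on the block $n-1$, and $e^{(m)}$ is the vector whose $m$-th block is $e$ and whose other blocks vanish. We write these expansions as $\mathbf L_0+k\mathbf L_1+O(k^2)$ and $\mathbf r_0+k\mathbf r_1+O(k^2)$.

The operator $\mathbf L_0$ is symmetric, and it is invertible since $g$ is injective. Let $\mathbf y_0=\mathbf L_0^{-1}\mathbf r_0$. Formula (\ref{Fs}) takes the form $F=(-1)^{n-1}/t+(ik)^{2n}\,\mathbf y\cdot\mathbf r$, and
$$
\mathbf y\cdot\mathbf r=\mathbf y_0\cdot\mathbf r_0+k\,(2\,\mathbf y_0\cdot\mathbf r_1-\mathbf y_0\cdot\mathbf L_1\mathbf y_0)+O(k^2).
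$$
Since $t(ik)^{2n}=(-1)^nsk$, we obtain (\ref{exp}) with $U_n=\mathbf y_0\cdot\mathbf r_0$ and $V_n=2\,\mathbf y_0\cdot\mathbf r_1-\mathbf y_0\cdot\mathbf L_1\mathbf y_0$.

It remains to find $\mathbf y_0$, whose components will again be denoted by $\tau,\mu$. The equations $\tau+g\mu=\alpha_ng_ne$ and $g^T\tau=-i\beta_{n-1}e^{(n-1)}/s$ give
$$
\tau=\alpha_np_ne-\frac{i\beta_{n-1}}s\,p_{n-1}S_{n-1}^{-1}e .
$$
Applying $p_{n-1}^T$ and $p_{n-2}^T$ to the first of these equations, we get
$$
\mu_{n-1}=S_{n-1}^{-1}\Big(\alpha_nR_{n-1}^Te+\frac{i\beta_{n-1}}se\Big),\qquad
\mu_{n-2}=S_{n-2}^{-1}\big(\alpha_nQ_{n-2}^Te-R_{n-2}^T\mu_{n-1}\big).
$$
Also,
$$
g_n^T\tau=\alpha_nS_ne-\frac{i\beta_{n-1}}sR_{n-1}S_{n-1}^{-1}e,\qquad
g_{n+1}^T\tau=\alpha_nR_ne-\frac{i\beta_{n-1}}sQ_{n-1}S_{n-1}^{-1}e.
$$
We substitute these four vectors into
\begin{align*}
U_n&=\alpha_n\,e\cdot g_n^T\tau-\frac{i\beta_{n-1}}s\,e\cdot\mu_{n-1},\\
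V_n&=2i\alpha_{n+1}\,e\cdot g_{n+1}^T\tau-\frac{2\beta_{n-2}}s\,e\cdot\mu_{n-2}-s\kappa_n^2\,g_n^T\tau\cdot g_n^T\tau+\frac{\mu_{n-1}\cdot\mu_{n-1}}{s\kappa_{n-1}^2}
\end{align*}
and collect the powers of $s$. This gives the stated formulas.
\qed

\medskip
Our next goal is to express the matrices (\ref{C}) through the conformal map. Let $P_n$ be the Faber polynomials of $D$. They are monic of degree $n$, $P_0=1$, and (see \cite[Ch.~4]{duren})
\begin{equation}\label{faber}
P_n(\Psi(w))=w^n+n\sum_{l\ge1}c_{nl}w^{-l},\qquad n\geq1.
\end{equation}
Put $M(h,h')=(\sigma_h,\sigma_{h'})=\langle\sigma_h,h'\rangle$. For smooth boundaries, the computation in the next lemma is known, see \cite{ckl}.

\begin{lemma}\label{stat}
For $n,l\ge1$,
\begin{equation}\label{MP}
\begin{gathered}
S_0=M(1,1)=\frac{2\pi}{\log(\rho/\gamma)},\qquad M(1,P_n)=0,\\
M(P_n,\overline{P_l})=4\pi n\gamma^{2n}\delta_{nl},\qquad M(P_n,P_l)=4\pi nl\,c_{nl}.
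\end{gathered}
\end{equation}
The matrices $S_m$, $m\geq1$, defined in (\ref{C}) satisfy (\ref{Sm}).
\end{lemma}
\noindent
{\bf Proof.} Assume first that $\partial D$ is an analytic Jordan curve. We parametrize it by $w=\gamma e^{i\theta}$. The potential of the measure $d\theta$ equals $\log(\rho/\gamma)$ on $D$, and therefore $\sigma_1=d\theta/\log(\rho/\gamma)$. Consider the function $u$ that equals $P_n$ on $D$ and equals
$$
P_n(z)-w^n+\gamma^{2n}\overline w^{\,-n},\qquad z=\Psi(w),
$$
outside of $D$. It is continuous, harmonic off $\partial D$, and vanishes at infinity by (\ref{faber}). The jump of its normal derivative gives $-\Delta u=2nw^nd\theta$. This measure has zero mass, so $u$ is its potential, i.e., $\sigma_{P_n}=2nw^nd\theta$. Now (\ref{MP}) follows from (\ref{faber}).

In general, let $D_{\gamma'}$ be the complement of $\Psi(\{|w|>\gamma'\})$, $\gamma'>\gamma$. These obstacles have analytic boundaries and the same $P_n$ and $c_{nl}$ as $D$. As $\gamma'\downarrow\gamma$, the corresponding spaces $\mathcal H_{\gamma'}$ decrease, and their intersection is $\mathcal H$. The elements $\sigma_h\in\mathcal H_{\gamma'}$ are orthogonal projections of one fixed element, so they converge to $\sigma_h\in\mathcal H$. Thus (\ref{MP}) passes to the limit.

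Finally, $Y\cdot S_mY$ is the minimum of $M(h,h)$ over real harmonic polynomials $h$ of degree at most $m$ whose part of degree $m$ is $h_m\cdot Y$. These are the polynomials $h=\re\sum_{n\le m}a_nP_n$ with $a_m=Y_1-iY_2$. Together with (\ref{MP}), this implies (\ref{Sm}).
\qed

\medskip
We call an obstacle {\it centered} if $b_0=0$. In that case $z=P_1$, and so $R_0=0$ by (\ref{MP}).

\begin{lemma}\label{tri}
For centered obstacles, $C_{lm}$ depends only on $\rho$, $\gamma$ and $b_1,\dots,b_{l+m-1}$. Let $m\ge1$, and let $\rho,\gamma,b_1,\dots,b_{2m-1}$ be fixed. Then $S_{m-1}$, $S_m$, $R_{m-1}$, $Q_{m-1}$ are fixed, and
\begin{align}
R_m&=2\pi m(m+1)[b_{2m}]+{\rm const},\label{R}\\
S_{m+1}&=2\pi(m+1)^2[b_{2m+1}]-R_mS_m^{-1}R_m^T+{\rm const},\label{S}\\
Q_m&=2\pi m(m+2)[b_{2m+1}]+\ell(b_{2m})+{\rm const},\label{Q}
\end{align}
where $\ell$ is a real-linear matrix function determined by the fixed quantities.
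\end{lemma}
\noindent
{\bf Proof.} The fraction in (\ref{grun}) equals $1-\sum_{n,l\geq 1}b_{n+l-1}w^{-n}w'^{-l}$. Hence $c_{nl}-b_{n+l-1}$ is a polynomial in $b_1,\dots,b_{n+l-3}$. Next, $z^l=\sum_{n\le l}a_{ln}P_n$, where $a_{ln}$ is the coefficient of $w^n$ in $\Psi(w)^l$. It depends only on $b_j$ with $j\le l-n-1$. Besides, $a_{ll}=1$ and $a_{l,l-1}=lb_0=0$. By (\ref{MP}), for $l,m\geq1$,
\begin{align*}
M(z^l,z^m)&=S_0a_{l0}a_{m0}+4\pi\sum_{n,n'\ge1}nn'a_{ln}a_{mn'}c_{nn'},\\
M(z^l,\overline z^{\,m})&=S_0a_{l0}\overline{a_{m0}}+4\pi\sum_{n\ge1}n\gamma^{2n}a_{ln}\overline{a_{mn}}.
\end{align*}
Recall that $a_{10}=0$. Apart from the term $4\pi lm\,b_{l+m-1}$ in the first line, these expressions contain only $b_j$ with $j\le l+m-3$. Passing to real and imaginary parts, we obtain
\begin{equation}\label{Mlm}
g_l^Tg_m=2\pi lm\,[b_{l+m-1}]+({\rm a\ function\ of}\ \rho,\gamma,b_1,\dots,b_{l+m-3}),\qquad l,m\ge1.
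\end{equation}
Similarly, $g_l^Tg_0=S_0(\re a_{l0},\im a_{l0})^T$ contains only $b_j$ with $j\le l-1$.

The definition of $p_m$ gives the recursion
\begin{equation}\label{rec}
C_{lm}=g_l^Tg_m-\sum_{n<m}C_{ln}S_n^{-1}C_{mn}^T .
\end{equation}
By induction in $m$, the matrix $C_{lm}$ contains only $b_j$ with $j\le l+m-1$, and for $m\geq1$ the difference $C_{lm}-2\pi lm[b_{l+m-1}]$ contains only $b_j$ with $j\le l+m-2$. This proves the first statements and (\ref{R}).

In the sum (\ref{rec}) for $S_{m+1}$, only the term $R_mS_m^{-1}R_m^T$ is not fixed. This and (\ref{Mlm}) give (\ref{S}). In the sum for $Q_m$, only the term $C_{m+2,m-1}S_{m-1}^{-1}R_{m-1}^T$ is not fixed. It vanishes if $m=1$, and it is an affine function of $b_{2m}$ if $m\geq 2$. This gives (\ref{Q}).
\qed

\begin{lemma}\label{data}
Let $D_1,D_2$ be centered obstacles that satisfy the assumption of Theorem \ref{main}. Then they have the same $\gamma$, and the same numbers
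\begin{equation}\label{list}
S_n^{11},\qquad (S_n^{12})^2,\qquad (R_nS_n^{-1})^{11},\qquad X_n,\qquad W_n,\qquad\quad n\geq1.
\end{equation}
\end{lemma}
\noindent
{\bf Proof.} Neither $f_1$ nor $f_2$ vanishes identically. Otherwise Lemma \ref{free} with $q=0$ would contradict (\ref{exp}). By (\ref{fF}) and the identity theorem,
$$
f_1(k)f_1(e^{i\pi}k)=f_2(k)f_2(e^{i\pi}k)\qquad{\rm on}\ \Lambda.
$$
Thus the meromorphic function $q=f_2/f_1$ satisfies $q(k)q(e^{i\pi}k)=1$, and $|q(k)|=1$ for $k>0$. The first relation implies that $q(e^{2\pi i}k)=q(k)$. Hence Lemma \ref{free} gives
\begin{equation}\label{FqF}
F_2(k,t)=q(k)F_1(k,t)
\end{equation}
for all small $k>0$ and all $t>0$.

Let $\delta$ denote the value of a quantity for $D_2$ minus its value for $D_1$. From (\ref{FqF}) and (\ref{exp}) with $n=1$, we have $q(k)=1-sk\,\delta U_1(s)+O(k^2)$ for each $s>0$. Thus $s\,\delta U_1(s)$ does not depend on $s$. Its constant term vanishes since $R_0=0$ for both obstacles. So $\delta U_1=0$, and $q(k)=1-sk^2\delta V_1(s)+O(k^3)$. For the same reason, $s\,\delta V_1(s)$ equals its constant term $\delta W_1$. This number is real, and $|q(k)|=1$. Hence it is zero, and
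$$
q(k)=1+O(k^3).
$$
Now (\ref{FqF}) and (\ref{exp}) show that $\delta U_n=\delta V_n=0$ for all $n\geq1$. The coefficient of $s^{-2}$ in $U_1$ gives $S_0$, and therefore $\gamma$. The other coefficients give the numbers (\ref{list}), because $|S_ne|^2=(S_n^{11})^2+(S_n^{12})^2$.
\qed

\section{Proof of Theorem \ref{main}}

The coefficients of the conformal map will be recovered two at a time.

\begin{lemma}\label{step}
Let $D_1$ be a centered obstacle and $m\geq1$. Consider all centered obstacles $D_2$ that satisfy the assumption of Theorem \ref{main} and have the same coefficients $b_1,\dots,b_{2m-1}$ as $D_1$. For each of them, $\re b_{2m}$ is the same as for $D_1$.

1) If $m\notin Z(D_1)$, then $b_{2m}$ and $b_{2m+1}$ are the same as for $D_1$.

2) If $m\in Z(D_1)$, then $b_{2m}$ can take at most two values, including its value for $D_1$. For each of them, $b_{2m+1}$ can take at most two values. If $m+1\in Z(D_1)$ as well, then $b_{2m}$ determines $b_{2m+1}$.
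\end{lemma}
\noindent
{\bf Proof.} We keep the notation $\delta$ from the previous proof and put
$$
\delta b_{2m}=\xi+i\eta,\qquad\delta b_{2m+1}=\xi'+i\eta'.
$$
By Lemmas \ref{data} and \ref{tri}, the matrices $S_{m-1},S_m,R_{m-1},Q_{m-1}$ are common to both obstacles. So $\delta X_m=0$ means that $\delta R_m^{11}=0$, and (\ref{R}) gives $\xi=0$. Hence
\begin{equation}\label{dR}
\delta R_m=c\eta\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad c=2\pi m(m+1).
\end{equation}

Let $m\notin Z(D_1)$. Then $(S_m^{-1})^{21}\ne0$. Since
$$
0=\delta(R_mS_m^{-1})^{11}=c\eta\,(S_m^{-1})^{21},
$$
we have $\eta=0$, i.e., $\delta R_m=0$. Now $\delta S_{m+1}^{11}=0$ and (\ref{S}) give $\xi'=0$. All the terms in formula (\ref{W}) for $W_{m+1}$, except the first one, are common to both obstacles. Thus $\delta W_{m+1}=0$ and (\ref{Q}) give
$$
0=(\delta Q_m\,S_m^{-1})^{11}=2\pi m(m+2)\,\eta'\,(S_m^{-1})^{21}.
$$
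Hence $\eta'=0$, and the first statement is proved.

Let $m\in Z(D_1)$. Then $S_m={\rm diag}(s_1,s_2)$ with $s_1,s_2>0$. From $\delta S^{11}_{m+1}=0$, (\ref{S}) and (\ref{dR}), it follows that
\begin{equation}\label{xi}
2\pi(m+1)^2\xi'=\frac{\delta\big((R_m^{12})^2\big)}{s_2}=\frac{c^2\eta^2+2c\eta R_m^{12}}{s_2},
\end{equation}
where $R_m^{12}$ on the right is taken for $D_1$. Formula (\ref{W}) now reads
\begin{align*}
W_{m+1}={}&\frac{2\alpha_{m+2}\beta_m}{s_1}\,Q_m^{11}+\frac{\kappa_{m+1}^2\beta_m^2}{s_1^2}\big((R_m^{11})^2+(R_m^{21})^2\big)\\
&+\frac{\alpha_{m+1}^2}{\kappa_m^2}\Big(\frac{(R_m^{11})^2}{s_1^2}+\frac{(R_m^{12})^2}{s_2^2}\Big)+({\rm an\ affine\ function\ of}\ R_m),
\end{align*}
and the coefficients of the last function are common to both obstacles. We substitute (\ref{Q}), (\ref{dR}) and (\ref{xi}) into the equation $\delta W_{m+1}=0$. The unknown $\eta'$ does not enter $\delta Q_m^{11}$, so we obtain
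$$
a\eta^2+a'\eta=0,
$$
where $a'$ depends only on $D_1$, and
$$
a=c^2\Big(\frac{2m(m+2)\alpha_{m+2}\beta_m}{(m+1)^2s_1s_2}+\frac{\kappa_{m+1}^2\beta_m^2}{s_1^2}+\frac{\alpha_{m+1}^2}{\kappa_m^2s_2^2}\Big)>0 .
$$
Thus $\eta$ is $0$ or $-a'/a$. In each case, $\xi'$ is given by (\ref{xi}). When $b_{2m}$ is known, (\ref{S}) shows that $S_{m+1}^{12}$ differs from $2\pi(m+1)^2\im b_{2m+1}$ by a known number. Since $(S_{m+1}^{12})^2$ is the same for both obstacles, there are at most two values of $\im b_{2m+1}$. There is only one if $S^{12}_{m+1}=0$.
\qed

\medskip
\noindent
{\bf Proof of Theorem \ref{main}.} Translations do not change $|f|$, $\gamma$, the coefficients $b_j$ with $j\geq1$, or the matrices (\ref{Sm}). So we may assume that both obstacles are centered. Let $\mathcal D$ be the set of all centered obstacles that have the same function $|f|$ as $D_1$; by (\ref{fF}), it contains $D_2$. The set $\mathcal D$ is invariant under the reflection.

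By Lemma \ref{data}, all the obstacles in $\mathcal D$ have the same $\gamma$ and $Z$. By (\ref{S1}), they also have the same $\re b_1$ and $|\im b_1|$. Thus there are at most two values of $b_1$. Lemma \ref{step} can be applied with any element of $\mathcal D$ in place of $D_1$. It shows that each sequence $b_1,\dots,b_{2m-1}$ that occurs in $\mathcal D$ has exactly one continuation by $b_{2m},b_{2m+1}$ if $m\notin Z$, and at most four if $m\in Z$. Hence each coefficient takes finitely many values on $\mathcal D$.

Assume that $Z$ has $d<\infty$ elements. Then $\mathcal D$ has at most $2\cdot4^d$ elements. None of them is fixed by the reflection. Indeed, if all $b_j$ are real, then all $c_{nl}$ are real, the form (\ref{Sm}) is even in $Y_2$, and $Z$ contains every $m$. So $\mathcal D$ consists of at most $4^d$ pairs $\{D,D^*\}$. This proves the third statement of the theorem. The first statement is the case $d=0$.

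Finally, let $D_1$ be symmetric with respect to a horizontal line. After centering, all its coefficients are real, and $Z$ contains every $m$. Then $b_1$ is the same for both obstacles. Assume that this is true for $b_1,\dots,b_{2m-1}$. Since these numbers are real, Lemma \ref{step} applies both to $D_2$ and to $D_2^*$. If the coefficient $b_{2m}$ of $D_2$ were not real, the obstacles $D_1,D_2,D_2^*$ would provide three different values of $b_{2m}$, which is impossible. Thus $b_{2m}$ is real, and so it is the same for $D_1$ and $D_2$. By the last statement of Lemma \ref{step}, $b_{2m+1}$ is also the same. By induction, $D_2=D_1$.
\qed

\section{Non-degenerate obstacles}

We describe an obstacle bounded by a smooth curve by the function $\psi(w)=\Psi(\gamma w)$, $|w|\ge1$. It is smooth and injective up to the unit circle, and $\psi'\neq0$ there. Such functions form an open set in the real Fr\'echet space of series $\gamma w+\sum_{j\geq0}\psi_jw^{-j}$, $\gamma\in\mathbb R$, with the topology of $C^\infty$ on the unit circle. The word {\it residual} in Theorem \ref{gen} refers to this topology.

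\medskip
\noindent
{\bf Proof of Theorem \ref{gen}.} By (\ref{S1}) and Lemma \ref{tri},
\begin{equation}\label{off}
S_m^{12}=2\pi m^2\im b_{2m-1}+H_m(\gamma,b_1,\dots,b_{2m-2}),
\end{equation}
where $H_m$ is continuous by (\ref{rec}). Hence the condition $S_m^{12}\neq0$ defines an open set. This set is dense: for small real $\varepsilon$, the map $\Psi(w)+i\varepsilon w^{1-2m}$ again corresponds to a smooth obstacle, and $S_m^{12}$ changes by $2\pi m^2\varepsilon$. The intersection of these sets over all $m$ is residual.

The rotation $D\to e^{i\theta}D$ multiplies $c_{nl}$ by $e^{i(n+l)\theta}$. By (\ref{Sm}), it conjugates $S_m$ by the rotation through the angle $m\theta$. If $D$ is non-degenerate, then $S_m$ is not a multiple of $I$. Therefore it becomes diagonal for only finitely many $\theta\in[0,2\pi)$.
\qed

\medskip
Formula (\ref{off}) also shows that random obstacles are non-degenerate. Let $\gamma=1$, and let $b_1,b_2,\dots$ be independent random variables that have densities and satisfy $\sum j|b_j|<1$. Then $\Psi$ is injective for $|w|\geq1$, and each event $S_m^{12}=0$ has probability zero.

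The condition can be checked explicitly for an ellipse. There $\Psi(w)=w+b_1/w$ with $0<|b_1|<\gamma^2$, and $c_{nl}=\delta_{nl}b_1^n/n$. Hence
$$
S_m=2\pi m\big(\gamma^{2m}I+[b_1^m]\big).
$$
Thus an ellipse is non-degenerate exactly when the angle between its axis and the direction of the wave is an irrational multiple of $\pi$. Disks, and ellipses with an axis parallel to that direction, are covered by the second item of Theorem \ref{main}.

\end{document}
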